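# The semiclassical Einstein equation: well-posedness for all homogeneous cosmologies and local solvability for every metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gottschalk and Siemssen solved the semiclassical Einstein equation of a free scalar field on flat FLRW spacetimes, for data satisfying an analyticity condition. We prove smooth well-posedness, with a continuation criterion, on every spatially homogeneous spacetime and for arbitrary self-consistent homogeneous Hadamard data. We construct such data with exactly prescribed derivatives of the metric. Without any symmetry, we prove that every smooth Lorentzian metric locally solves the equation for some Hadamard state, unless the field is massless and conformally coupled. In that case the trace equation is the only obstruction.

## 1. Introduction

### 1.1 The equation

Spacetimes are smooth and four-dimensional, of signature $-+++$. The field equation is $P\phi=0$, with $P=-\Box+V$, $\Box=\nabla^a\nabla_a$ and $V=m^2+\xi R$. The classical stress tensor is
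$$T_{ab}=\nabla_a\phi\nabla_b\phi-\tfrac12g_{ab}(\nabla^c\phi\nabla_c\phi+m^2\phi^2)+\xi(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)\phi^2 .$$
A *state* $\omega$ means a positive two-point function of Hadamard form, or the quasifree state it defines. We define $\langle T\rangle_\omega$ by Hadamard point splitting, with arbitrary fixed renormalization constants. The semiclassical Einstein equation (SCE) is
$$E:=\langle T\rangle_\omega-\kappa^{-1}(G+\Lambda g)=0 .$$

We use the following standard facts [8].

* The Hadamard form propagates from a neighbourhood of a Cauchy surface.
* Two states differ by a smooth real symmetric bisolution $w$. Moreover $\langle T\rangle_{\omega+w}=\langle T\rangle_\omega+T[w]$, where $T[w]$ is the classical expression evaluated on $w$.
* $\nabla^aE_{ab}=0$.
* For $\xi=\frac16$ there are constants $c_\Box,c',c''$, determined by the parameters, such that
$$E^a{}_a=-m^2\langle\phi^2\rangle+c_\Box\Box R+\frac{R_{abcd}R^{abcd}-R_{ab}R^{ab}}{2880\pi^2}+c'R+c''. \tag{1}$$

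### 1.2 Previous results

The best results on the nonlinear cosmological problem concern flat FLRW spacetimes.

* Pinamonti and Siemssen [2] obtain maximal solutions for $\xi=\frac16$, $c_\Box=0$. Their states need not be Hadamard.
* Gottschalk and Siemssen [1] allow all parameters, but the regular part of the state must be essentially analytic in space. They obtain maximal solutions only for "vacuum-like" data, and must avoid a "logarithmic singularity" at one value of the scale factor. Their data have an approximately prescribed 2-jet. They list spatial curvature, the removal of analyticity, and non-cosmological spacetimes as open problems.
* Meda, Pinamonti and Siemssen [3] treat general coupling without analyticity, but obtain only local mild solutions of class $C^3$.

Static and conformally static solutions are studied in [4]. Without symmetry, there are solutions for special two-point functions with $\langle T\rangle\propto g$ [5], and a theory of the linearization at Minkowski space [7]. Well-posedness for Hadamard data is conjectured in [6], where the existence of such data is left open.

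### 1.3 New results

Let $\Sigma=\mathsf G/\mathsf H$ be a connected homogeneous 3-manifold with compact isotropy group $\mathsf H$ and base point $o$. This includes all Bianchi types, the Kantowski–Sachs models, and FLRW of any spatial curvature.

Fix an invariant metric $h_*$. The invariant metrics are $h=h_*(e^{2q}\cdot,\cdot)$, where $q$ lies in the space $\mathcal Q$ of $\mathsf H$-invariant $h_*$-symmetric endomorphisms of $T_o\Sigma$. A curve $q(t)$ defines the spacetime $g=-dt^2+h$.

A *datum* consists of the Taylor series at $t=0$ of a smooth curve $q_0$, together with the Cauchy data at $t=0$ of an invariant state on its spacetime. It is *self-consistent* if $E$ vanishes to infinite order at $t=0$. This condition is plainly necessary for a smooth solution to exist. Data *converge* if the Taylor coefficients converge and the Cauchy data converge as classical pseudodifferential operators, that is, in symbol seminorms near the diagonal and in $C^\infty$ away from it.

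We distinguish three cases:

(a) $\xi\ne\frac16$; (b) $\xi=\frac16$, $c_\Box\neq0$; (c) $\xi=\frac16$, $c_\Box=0$.

In case (c) the trace equation is of second order. It degenerates when $G_{00}=\varrho_*:=4320\pi^2c'+15m^2$, which is the critical value already found in [1, 2].

**Theorem 1 (well-posedness).** Take any self-consistent datum, with $G_{00}(0)\ne\varrho_*$ in case (c).

1. The SCE has a unique maximal homogeneous solution $(q,\omega)$ with this datum, on an interval $(T_-,T_+)\ni0$. The metric is smooth and the state is Hadamard.
2. If $T_+<\infty$, then $q^{(3)}$ is unbounded on $[0,T_+)$, or we are in case (c) and $\inf_{[0,T_+)}|G_{00}-\varrho_*|=0$. The same holds at $T_-$.
3. Within each of the three cases, the solution depends continuously on the datum and the parameters. On compact subintervals, $q$ converges in $C^\infty$ and the Cauchy data converge.

In particular, neither analyticity nor a vacuum-like condition is needed, and there is no logarithmic singularity.

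**Theorem 2 (existence of data).** In cases (a) and (b), let $p_0,\dots,p_3\in\mathcal Q$ with $\operatorname{tr}p_1\ne0$. There is a self-consistent datum with $q^{(j)}(0)=p_j$ for $j=0,1,2$. One can also require $q^{(3)}(0)=p_3$ in case (a), and equality of their trace-free parts in case (b).

**Theorem 3 (no symmetry).** Let $g$ be any smooth Lorentzian metric near a point $p$, and let $S$ be a smooth symmetric tensor with $\nabla^aS_{ab}=0$. If $(m,\xi)=(0,\frac16)$, assume that $S^a{}_a$ equals the trace anomaly. Then some globally hyperbolic neighbourhood of $p$ carries a Hadamard state with $\langle T\rangle_\omega=S$.

Taking $S=\kappa^{-1}(G+\Lambda g)$ shows that **for $(m,\xi)\neq(0,\frac16)$, every smooth metric is locally a solution of the SCE with a Hadamard state.** Theorem 3 is an existence theorem. We do not settle the Cauchy problem without symmetry.

The idea of inverting a logarithmic memory operator comes from [3], and that of switching the equation on gradually comes from [1]. Section 4 uses progressing waves [11], which also appear in Lorentzian inverse problems [12]. Lemma 7 develops the classical observation that Wick squares are not pointwise positive [13].

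## 2. The stress tensor as a functional of the metric

Fix a datum. Let $\mathcal X_T$ be the set of smooth $q:[0,T]\to\mathcal Q$ with the given Taylor series at $0$. Gluing $q$ to $q_0|_{t\le0}$ gives a smooth spacetime, so the Cauchy data evolve into an invariant Hadamard state. Thus $E[q]$ is smooth and depends causally on $q$, and its Taylor series at $0$ is independent of $q\in\mathcal X_T$. It suffices to evaluate $E$ at $o$.

In this section $q$ takes values in a fixed ball, and $T\le\delta\le1$, where $\delta$ depends only on that ball. We write $\|q\|_j$ for the $C^j[0,T]$ norm, $\alpha=\frac13\operatorname{tr}q$, and $\lg t=1+|\log t|$.

### 2.1 Symbols

Identify a neighbourhood of $o$ with a neighbourhood of $0\in\mathbb T^3$. Replace $h$ by $\chi h+(1-\chi)e^{2\alpha}dx^2$, with a cutoff $\chi$ equal to $1$ near $0$. Put
$$\mu=\sqrt{\det h},\quad\theta=\dot\mu/\mu,\quad\Omega=|\eta|_h,\quad n=\eta/\Omega,\quad \mathsf kv=\tfrac12h^{-1}(\partial_qh)v\quad(v\in\mathcal Q).$$
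Then $\mathsf kI=I$ everywhere, and $\operatorname{tr}\mathsf kv=\operatorname{tr}v$ near $o$.

By [9], this spacetime has a state whose Cauchy data are classical pseudodifferential operators (ΨDOs). They are built by sums, products and adjoints from $b$ and $(b+b^*)^{-1}$. Here $b$ has principal symbol $\Omega$ and solves, modulo smoothing operators,
$$b^2+i\dot b+i\theta b=-\Delta_h+V .$$
By adding a smooth bisolution, we make the Cauchy data at $t=0$ agree with the given ones near $(o,o)$. We do this once, for $q_0$, and evolve the resulting data along each $q$. By finite propagation speed, $E$ at $o$ is unchanged if $\delta$ is small. Positivity is not used in this section.

With $\Theta=(1-\Delta_h)^{1/2}$ and $\psi_\pm=\Theta\phi\pm i\dot\phi$, the field equation becomes $\dot\psi=A\psi$, where
$$A=\begin{pmatrix}-i\Theta&0\\0&i\Theta\end{pmatrix}+\frac{\dot\Theta\Theta^{-1}}2\begin{pmatrix}1&1\\1&1\end{pmatrix}-\frac\theta2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}-\frac i2(V-1)\Theta^{-1}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$
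The principal symbol of $A$ is $a_1=\operatorname{diag}(-i\Omega,i\Omega)$. Its propagator $U(t,s)$ is bounded on every Sobolev space in terms of $\|q\|_2$.

Let $\mathbf C(t)$ be the operator whose kernel with respect to $dy$ is the symmetrized expectation of $\psi(x)\psi(y)^*$. Then
$$\dot{\mathbf C}=A\mathbf C+\mathbf CA^* .\tag{2}$$

The *weight* of a monomial in $\dot q,\ddot q,\dots$ is its total number of time derivatives. Coefficients of polynomials may depend smoothly on $q$ and on $(x,\eta)$. The equation for $b$ determines the symbol term of degree $1-j$ recursively, as a polynomial of weight at most $j$. Hence $\mathbf C$ is a classical ΨDO with symbol $\sum c_j$, where $c_j$ has degree $1-j$ and weight at most $j$, and $c_0=(\Omega/\mu)\mathbf 1$.

Let $\gamma_jq^{(j)}$ be the term of $c_j$ that contains $q^{(j)}$. Compare the coefficients of $\dot q,\ddot q,\dots$ in (2), using $\dot\Omega/\Omega=-(\mathsf k\dot q)(n,n)$ and $R=2\dot\theta+\dots$. This gives
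$$-2i\Omega(\gamma_1v)_{+-}=\tfrac\Omega\mu\big((\mathsf kv)(n,n)-\operatorname{tr}\mathsf kv\big),\qquad -2i\Omega(\gamma_2v)_{+-}=(\gamma_1v)_{+-}+\tfrac{2i\xi}\mu\operatorname{tr}\mathsf kv,$$
and $\gamma_j=[a_1,\gamma_{j+1}]$ for $j\ge2$. So for $j\geq2$ the matrix $\gamma_jv$ is off-diagonal and Hermitian, with
$$(\gamma_jv)_{+-}=\frac\Omega\mu\,\frac{\Pi_v(n)}{(-2i\Omega)^{j}},\qquad \Pi_v(n)=(\mathsf kv)^\circ(n,n)+4(\xi-\tfrac16)\operatorname{tr}\mathsf kv. \tag{3}$$
Here ${}^\circ$ denotes the trace-free part. In particular, $\gamma_jI=0$ for $j\geq 2$ if $\xi=\frac16$.

### 2.2 Renormalization

Let $B$ be a scalar classical ΨDO with full symbol $\hat B(\eta)$ at $0$. Define $\operatorname{fp}B$ as the constant term in the large-$r$ expansion of $(2\pi)^{-3}\int_{|\eta|<r}\hat B$. If $B$ has order $-4$, this is the kernel value $B(0,0)$. If $B$ has order $-3$, put $\operatorname{res}B=(2\pi)^{-3}\int_{|\eta|=1}\hat B_{-3}$.

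An *observable of dimension $d\ge2$* is a finite sum $\ell(\mathbf C)=\sum\mathfrak m\,D\mathbf CD'$ with the following properties:

* $D$ is a row and $D'$ a column of ΨDOs depending smoothly on $q$;
* $\mathfrak m$ is a monomial in $\dot q,\dots,q^{(d-1)}$;
* $\operatorname{ord}D+\operatorname{ord}D'+\operatorname{weight}\mathfrak m\le d-4$.

By (2), $\partial_t\operatorname{fp}\ell(\mathbf C)=\operatorname{fp}\ell'(\mathbf C)$ for an observable $\ell'$ of dimension $d+1$.

After using the field equation, $O=\phi^2$ and $O=T_{ab}$ define observables of dimension $d=2$ and $d=4$. For these,
$$\langle O\rangle=\operatorname{fp}\ell(\mathbf C)+L,\qquad L\text{ a polynomial of weight at most }d.\tag{4}$$
To see this, split the points at equal times. Up to $o(1)$ as $y\to0$, the difference $\ell(\mathbf C)(0,y)-\operatorname{fp}\ell(\mathbf C)$ is a linear function of the symbol terms of degree at least $-3$. These have weight at most $d$. The differentiated Hadamard parametrix also has, up to $o(1)$, an expansion with coefficients of weight at most $d$. This is because its ingredients have Taylor coefficients that are polynomial in the derivatives of $g$ and homogeneous under scaling. Subtracting, and adding the local counterterms, gives (4).

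For $\xi=\frac16$ and $O=\phi^2$ we have
$$\partial L/\partial\ddot\alpha=-1/(48\pi^2).\tag{5}$$
Indeed, $c_0,c_1,c_2$ do not contain $\ddot\alpha$. In the equal-time parametrix $(8\pi^2)^{-1}(\Delta^{1/2}/\sigma+v\log\sigma)$, up to $o(1)$, it enters only through $\Delta^{1/2}=1+\frac1{12}R_{ij}y^iy^j+\dots$, and $\partial R_{ij}/\partial\ddot\alpha=h_{ij}$.

### 2.3 The memory kernel

**Lemma 4.** Let $D,B,D'$ be a row, a square matrix and a column of ΨDOs depending smoothly on $q$, with orders adding up to $-3$. Suppose the principal symbol of $B$ is off-diagonal (possibly zero). For $s<t$ let
$$K(t,s)=\big[D\,U(t,s)\,B\,U(t,s)^*D'\big](0,0),$$
with $B$ evaluated at $q(s)$ and $D,D'$ at $q(t)$. This value is defined by inserting a smooth frequency cutoff on the right and removing it. The cut-off values are uniformly $O(\lg(t-s))$, and
$$K(t,s)=-\operatorname{res}(DBD')\big|_{q(t)}\log(t-s)+K'(t,s),$$
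where:

1. $|K'|\le C$ and $|\partial_sK'|\le C\lg(t-s)$, with $C$ depending on $\|q\|_3$;
2. on $C^4$-bounded sets of curves,
$$|K'[q]-K'[\tilde q]|\le C\|q-\tilde q\|_3,\qquad|\partial_s(K'[q]-K'[\tilde q])|\le C\lg(t-s)\|q-\tilde q\|_4 .$$

*Proof.* Let $q$ depend affinely on a parameter $\vartheta$. We must estimate $\partial_s$ and $\partial_\vartheta$ using three time derivatives of $q$ and $\partial_\vartheta q$, and $\partial_s\partial_\vartheta$ using four. Take $k=2$ for the first task and $k=3$ for the second. In both, $k+1$ time derivatives are available.

*Diagonalization.* The eigenvalues of $a_1$ are distinct, so off-diagonal terms can be removed order by order. This gives $Q=1+Q_{-1}+\dots+Q_{-k}$ and $\mathcal D=\operatorname{diag}(\mathcal D_+,\mathcal D_-)$, with principal symbol $a_1$, such that $e=\dot Q+QA-\mathcal DQ$ has order $-k$. The operators $Q$ and $\mathcal D$ contain at most $k$ derivatives of $q$, and $e$ contains at most $k+1$.

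Let $U_{\mathcal D}=\operatorname{diag}(U_+,U_-)$ be the propagator of $\mathcal D$, and put $\tilde Q=\sum_{i<k}(1-Q)^i$. Duhamel's formula gives $U=\tilde Q(t)U_{\mathcal D}Q(s)+Y$, where
$$Y=(1-Q(t))^kU(t,s)+\tilde Q(t)\int_s^tU_{\mathcal D}(t,\tau)e(\tau)U(\tau,s)\,d\tau .$$
The operator $Y$ gains $k$ Sobolev derivatives. Each of $\partial_s,\partial_\vartheta$ loses at most one, and $e$ is never differentiated in time. After the required differentiations, the terms of $K$ containing $Y$ therefore come from operators of Sobolev order $-4$. These have bounded continuous kernels.

The remaining terms are $D_aU_aM_{ab}U_b^*D'_b$ for $a,b\in\{+,-\}$, where $M=QBQ^*$ and the factors $\tilde Q$ have been absorbed into $D,D'$. We apply Egorov's theorem, Lax's parametrix and the composition formulas [10, Ch. VIII], after rescaling time to a fixed interval.

These constructions use Hamiltonian flows, transport equations, differentiations in $(x,\eta)$, and Duhamel's formula for remainders of any prescribed negative order. The variables $t,s,\vartheta$ enter only as parameters. So $\partial_s$, $\partial_\vartheta$ and $\partial_s\partial_\vartheta$ of the phases, amplitudes and remainders are controlled by the same derivatives of the generators and of $M$. This requires at most $k+1$ time derivatives of $q$ and $\partial_\vartheta q$.

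*Terms with $a=b$.* The entry $M_{aa}$ has order one lower than $B$. By Egorov's theorem the term is a ΨDO of order $-4$, and so are its parameter derivatives. It satisfies all the bounds claimed for $K'$.

*Terms with $a\ne b$.* Write $U_aM_{ab}U_b^*=(U_aM_{ab}U_a^{-1})\,U_aU_b^*$. The first factor is a ΨDO. The second is the propagator over $-1\le\varsigma\le1$ of a scalar equation with generator
$$(t-s)\mathcal D_b^*(\tau)\quad(\varsigma<0),\qquad (t-s)\mathcal D_a(\tau)\quad(\varsigma>0),\qquad \tau=s+|\varsigma|(t-s).$$
On both halves the principal symbol is $\mp i(t-s)\Omega$, with the same sign.

For small $\delta$, Lax's parametrix expresses the term, up to a harmless remainder, as
$$(2\pi)^{-3}\int e^{\mp i(t-s)\varkappa(\eta)}\,\mathsf a(\eta)\,d\eta .$$
Here $\mathsf a$ is classical of order $-3$. At $s=t$ its principal part is the product of the principal symbols. By the eikonal equation, $\varkappa$ is homogeneous of degree one and comparable to $|\eta|$.

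Over $|\eta|\le1$, and for the part of $\mathsf a$ of order $-6$, we may differentiate twice under the integral. For the homogeneous terms of degree $-3-l$, with $l=0,1,2$, use polar coordinates and
$$\int_1^\infty e^{\mp ir\rho}\rho^{-1-l}d\rho=-\frac{(\mp ir)^l}{l!}\log r+(\text{an entire function of }r),\qquad r>0 .$$
The two terms with $a\neq b$ therefore add up to $K^0\log(t-s)+K^1$. Both $K^0$ and $K^1$ have bounded derivatives $\partial_s,\partial_\vartheta,\partial_s\partial_\vartheta$, and $K^0(t,t)=-\operatorname{res}(DBD')$. This proves statements 1 and 2.

With a frequency cutoff, the radial integral is $O(\lg r)$ uniformly: split it at $\rho=1/r$ and integrate by parts once. ∎

### 2.4 The structure formula

Define
$$\mathcal Tu(t)=-\int_0^t\log(t-s)\,\dot u(s)\,ds .$$
For an observable $\ell$ of dimension $d$, put $\mathcal A_\ell(q)v=-\operatorname{res}\ell(\gamma_dv)$. Since $[a_1,\gamma_{d+1}]=\gamma_d$, we have $\mathcal A_{\ell'}=\mathcal A_\ell$.

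**Proposition 5.** If $\ell$ has dimension $N\ge4$, then for $q\in\mathcal X_T$,
$$\operatorname{fp}\ell(\mathbf C)=\mathcal A_\ell\,\mathcal Tq^{(N)}+\mathcal B\,q^{(N)}+\mathcal R .$$
The functionals $\mathcal B,\mathcal R$ of $q$ satisfy
$$|\mathcal B(t)|\le C,\qquad|\mathcal R(t)|\le C+C\int_0^t\lg(t-s)|q^{(N)}(s)|\,ds,\tag{6}$$
with $C$ depending on the datum and on $\|q\|_{N-1}$. For $N=4$ they are Lipschitz from $C^4$-bounded subsets of $\mathcal X_T$ to $C^0$, with constants tending to $0$ as $T\to0$. If $\xi=\frac16$, then $\mathcal BI=0$.

*Proof.* Let $\mathbf C^N$ quantize $c_0+\dots+c_N$, with a fixed cutoff near $\eta=0$. The operator $W=\mathbf C-\mathbf C^N$ has order $-N$, so
$$\operatorname{fp}\ell(\mathbf C)=\operatorname{fp}\ell(\mathbf C^N)+\ell(W)(0,0).$$
The first term is a polynomial in $\dot q,\dots,q^{(N)}$. It contains $q^{(N)}$ only linearly, through $\gamma_N$. For the second term we use
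$$W(t)=U(t,0)W(0)U(t,0)^*+\int_0^tU(t,s)\,r(s)\,U(t,s)^*ds,\qquad r=A\mathbf C^N+\mathbf C^NA^*-\dot{\mathbf C}^N.\tag{7}$$

By (2), $r$ has order $1-N$ and principal symbol $-[a_1,c_{N+1}]$, which is off-diagonal. Collecting monomials,
$$r=-\operatorname{Op}(\gamma_N)q^{(N+1)}+\sum_i\mathfrak m_iB_i(q).$$
The $\mathfrak m_i$ are distinct monomials in $\dot q,\dots,q^{(N)}$, at most linear in $q^{(N)}$. The statement about the order and principal symbol of $r$ holds for arbitrary jets of $q$. Hence it holds for each coefficient separately.

Lemma 4 therefore applies to every term of (7), and its cutoff bound justifies evaluating at $(0,0)$ under the integral. The initial term has zero residue. It and the terms with $\mathfrak m_i$ contribute to $\mathcal R$.

The term with $q^{(N+1)}$ gives $\mathcal A_\ell\mathcal Tq^{(N)}$, plus terms of the form $\mathfrak m(t)$ times
$$\int_0^tK'q^{(N+1)}ds=K'(t,t)q^{(N)}(t)-K'(t,0)q^{(N)}(0)-\int_0^t\partial_sK'\,q^{(N)}ds .$$
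This proves (6). The Lipschitz claim follows from Lemma 4(2), because $\|q-\tilde q\|_3\le T\|q-\tilde q\|_4$ and $\int_0^T\lg\to0$. Finally, every contribution to $\mathcal B$ factors through $\gamma_N$, which annihilates $I$ when $\xi=\frac16$. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1 The evolution system

Put $\rho=E_{00}$, $\jmath_i=E_{0i}$ and $\tau=E^a{}_a$. Define $F\in\mathcal Q^*$ by
$$F\cdot u=(\mathsf ku)^{ij}E_{ij}-\tfrac13\rho\operatorname{tr}u .$$
Thus $F$ encodes $\tau=F\cdot I$ and the trace-free part $E^\circ$ of $E_{ij}$. Conservation reads
$$\dot\rho+\tfrac43\theta\rho-\operatorname{div}\jmath=-F\cdot\dot q,\qquad\partial_t\jmath+\theta\jmath=\operatorname{div}E^\circ .\tag{8}$$
For invariant tensors these are linear ordinary differential equations. So $F=0$ implies $E=0$, provided $\rho$ and $\jmath$ vanish at one time.

By (4), $F\cdot u$ is the finite part of an observable of dimension 4, plus a polynomial of weight at most 4. Up to terms with vanishing principal symbol,
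$$T_{ij}\simeq\partial_i\phi\,\partial_j\phi+(2\xi-\tfrac12)h_{ij}(|\nabla\phi|_h^2-\dot\phi^2),\qquad T_{00}\simeq\tfrac12(\dot\phi^2+|\nabla\phi|_h^2).$$
On an off-diagonal symbol $c$, this observable therefore has principal symbol $\frac14\Pi_u(n)(c_{+-}+c_{-+})$. By (3), its logarithmic coefficient is
$$\mathcal A(u,v)=-\frac1{256\pi^3}\int_{|n|_h=1}\Pi_u\Pi_v\,dn=-\frac{\operatorname{tr}\big((\mathsf ku)^\circ(\mathsf kv)^\circ\big)}{480\pi^2}-\frac{(\xi-\frac16)^2}{4\pi^2}\operatorname{tr}u\operatorname{tr}v .$$
This form is negative definite in case (a). It is always negative definite on trace-free elements.

We now split $q=(q_1,q_2)$ and normalize the equations.

* In case (a), put $q_1=q$ and $F_1=\mathcal A^{-1}F$. There is no $q_2$ or $F_2$.
* In cases (b) and (c), put $q_1=q^\circ$ and $q_2=\alpha$. Put $F_1=\mathcal A^{-1}F$, with $\mathcal A$ and $F$ restricted to trace-free elements.
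* In case (b), put $F_2=-\tau/(6c_\Box)$. Note that $\Box R=-6\alpha^{(4)}+$ terms with fewer derivatives.
* In case (c), put $F_2=\ddot\tau/\beta$, where $\beta=(\varrho_*-G_{00})/(720\pi^2)$.

In case (c), $\beta$ is the derivative of the polynomial part of $\tau$ with respect to $\ddot\alpha$. This follows from (1), (5), and the identities $\partial_{\ddot\alpha}R=6$ and $\partial_{\ddot\alpha}(R_{abcd}R^{abcd}-R_{ab}R^{ab})=-4G_{00}$.

For $\xi=\frac16$, the observable $\phi^2$ and its time derivatives have $\mathcal A_\ell=0$, because $\int\Pi_v\,dn=0$. Proposition 5 now gives, for every $N\ge4$,
$$\begin{aligned}\partial_t^{N-4}F_1&=\mathcal Tq_1^{(N)}+\mathcal Bq^{(N)}+\mathcal R,\\ \partial_t^{N-4}F_2&=q_2^{(N)}+\mathcal Bq_1^{(N)}+\mathcal R .\end{aligned}\tag{9}$$
The various $\mathcal B,\mathcal R$ satisfy (6) and, for $N=4$, the Lipschitz estimate. In case (c) the constants also depend on $\inf|\beta|$.

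### 3.2 Proof of Theorem 1

We solve the more general system $F_i[q]=f_i(t)$. Here $f$ is smooth and $F_i[q_0]-f_i$ is flat at $0$, meaning that it vanishes to infinite order. Theorem 1 is the case $f=0$, by (8). In case (c) we also use that $\ddot\tau=0$ implies $\tau=0$ for self-consistent data. By time reversal it suffices to treat $t\ge0$.

With $\gamma$ Euler's constant, let
$$\nu(t)=\int_0^\infty\frac{e^{-\gamma a}t^{a-1}}{\Gamma(a)}\,da .$$
This function is positive and locally integrable. Its Laplace transform is $(\gamma+\log z)^{-1}$, while that of $-\log t$ is $(\gamma+\log z)/z$. Hence $\nu*\mathcal Tu=u-u(0)$. On flat functions, convolution with $\nu$ is inverse to $\mathcal T$ and commutes with $\partial_t$.

Define a map $q\mapsto q^+$ on $\mathcal X_T$ by
$$(q_1^+)^{(4)}=q_1^{(4)}-\nu*(F_1[q]-f_1),\qquad(q_2^+)^{(4)}=q_2^{(4)}-(F_2[q]-f_2).$$
Its fixed points are exactly the solutions. By (9),
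$$\begin{aligned}(q_1^+)^{(N)}&=q_1^{(N)}(0)+\nu*\big(f_1^{(N-4)}-\mathcal Bq^{(N)}-\mathcal R\big),\\ (q_2^+)^{(N)}&=f_2^{(N-4)}-\mathcal Bq_1^{(N)}-\mathcal R .\end{aligned}$$

For $\lambda\ge0$ put $x_i=\sup e^{-\lambda t}|q_i^{(N)}|$ and $\Phi=\sup|f^{(N-4)}|$. Then
$$x_1^+\le|q_1^{(N)}(0)|+\iota\,(1+\Phi+x_1+x_2),\qquad x_2^+\le\Phi+C(1+x_1)+\iota\,x_2,\tag{10}$$
where $C\geq1$ depends on $\|q\|_{N-1}$ and
$$\iota=C\int_0^Te^{-\lambda t}(\nu+\lg)\,dt .$$
We can make $\iota$ small by taking either $T$ small or $\lambda$ large. The quantity $x=x_1+x_2/(4C)$ then satisfies
$$x^+\le C'+\tfrac12x .\tag{11}$$

*Existence.* Take $N=4$ and $\lambda=0$. Fix the constants for curves whose 3-jet stays in a small neighbourhood of its initial value. For small $T$, any fixed bound on $x$ keeps the 3-jet there. So (11) gives an invariant $C^4$-bounded set containing $q_0$.

On this set, the Lipschitz estimates bound the differences $d_i=\sup|q_i^{(4)}-\tilde q_i^{(4)}|$ by
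$$d_1^+\le o(1)(d_1+d_2),\qquad d_2^+\le Cd_1+o(1)(d_1+d_2)\qquad(T\to0).$$
The map is therefore a contraction for $d_1+d_2/(4C)$. The iterates of $q_0$ converge in $C^4$.

Now keep $T$ fixed. If the iterates are bounded in $C^{N-1}$, then (11) with large $\lambda$ bounds them in $C^N$. By induction and interpolation they converge in $C^\infty$. The limit lies in $\mathcal X_T$ and is a fixed point. Its state is Hadamard, as noted at the start of Section 2.

*Uniqueness.* The contraction estimate shows that two smooth solutions agree for a short time. Restarting at the last time of agreement shows that they agree wherever both exist. Hence there is a unique maximal solution.

*Continuation.* Suppose $T_+<\infty$ and $q^{(3)}$ is bounded, with $|\beta|$ bounded below in case (c). Then $q$ is bounded in $C^3$. Restart at a time less than $\delta$ before $T_+$. Estimate (11), with $q^+=q$ and large $\lambda$, inductively bounds every derivative uniformly up to $T_+$.

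So $q$ extends smoothly past $T_+$, and the state propagates as a Hadamard state. The functions $F_i-f_i$ are flat at $T_+$. Local existence then contradicts maximality.

*Continuous dependence.* Consider convergent sequences of data, parameters and forcings. The representing curves and the torus data can be chosen convergent, since the Borel surjections are open maps. For each $N$ the constants above are uniform. Hence the solutions exist on a common interval and are bounded in $C^\infty$ there.

Along any subsequence on which $q$ converges, (7) and the energy estimates show that $W$ converges as an operator of Sobolev order $2-N$, for every $N$. So $\mathbf C(t)$ converges as a classical ΨDO, and $F$ converges. By uniqueness the limit is the solution for the limiting datum. Thus the whole sequence converges.

The Cauchy data on $\Sigma$ at later times converge too: near the diagonal by the above and homogeneity, and elsewhere by finite propagation speed. The data of the limiting solution over a compact time interval form a compact family. So finitely many such steps cover that interval. ∎

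### 3.3 Proof of Theorem 2

*A family of data.* The static spacetime $q=0$ has an invariant state. To obtain one, take the ground state for the potential $1$ and propagate it while deforming the potential to $V$ [8].

For $p'$ near $p=(p_0,\dots,p_3)$, propagate this state from the past along
$$q_{p'}(t)=\chi(t)\sum_{j\le3}p_j't^j/j!,$$
where $\chi\in C_c^\infty(-1,1)$ equals $1$ near $0$. In case (b) keep $\operatorname{tr}p_3'$ fixed. By the argument just given, the data at $t=0$ depend continuously on $p'$.

Let $\mathsf p(x,y)$ be the heat kernel of $h_*$ at time one, and let $X$ be an invariant vector field. Add to the state the bisolution with Cauchy data
$$\begin{pmatrix}\mathsf p&X_y\mathsf p\\X_x\mathsf p&X_xX_y\mathsf p\end{pmatrix}.$$
This bisolution is smooth, invariant and positive. It changes $\jmath_i(0)$ by $M_{ij}X^j$ plus a term independent of $X$, where $M_{ij}=\partial_{x^i}\partial_{y^j}\mathsf p(o,o)$.

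The tensor $M$ is invariant. It is positive definite because the heat operator is injective. We can therefore choose $X$, continuously in $(p',y)$, so that $\jmath(0)$ is any prescribed invariant covector $y$. Let $\rho_0(p',y)$ be the resulting value of $\rho(0)$.

*Switching on the equation.* Let $\mathbf e$ be the value of $(F_1,F_2)$ corresponding to $F\cdot u=\operatorname{tr}u$. It does not depend on $q$. Choose $\zeta\in C_c^\infty(0,1)$ with integral one. For a real parameter $s$, solve the forced system with
$$f(t)=\chi(t/\varepsilon)\,(F_1,F_2)[q_{p'}](t)+\frac{\rho_0-s}{\operatorname{tr}p_1'}\,\frac{\zeta(t/\varepsilon)}\varepsilon\,\mathbf e .$$
Let $(p',y,s)$ range over a fixed small closed ball about $(p,0,0)$. Then $\sup|f|\le Z/\varepsilon$ for a fixed $Z\geq1$.

As long as $t\le\varepsilon$ and the 3-jet stays within $4Z$ of its initial value, (10) holds with a fixed $C$ and with $\iota\to0$ as $\varepsilon\to0$. It gives $\varepsilon x_1\to0$ and $\varepsilon x_2\le2Z$. For small $\varepsilon$ this improves the assumed bound to $3Z$. By the continuation criterion, the solution exists beyond $t=\varepsilon$.

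Integrating (8) gives $\rho(\varepsilon)=s+O(\varepsilon)$ and $\jmath(\varepsilon)=y+O(\varepsilon)$. The continuous map
$$(p',y,s)\longmapsto(q,\dot q,\ddot q,q_1^{(3)},\jmath,\rho)(\varepsilon)$$
therefore tends uniformly to the identity. By Brouwer's theorem it takes the value $(p,0,0)$ for small $\varepsilon$. Since $f=0$ for $t\ge\varepsilon$, the corresponding solution satisfies the full SCE from then on. Its datum at $t=\varepsilon$ is the required one. ∎

## 4. Proof of Theorem 3

This section is independent of Sections 2 and 3. We first solve the problem without positivity, and then restore positivity.

In Gaussian coordinates, $g=-dt^2+h$. Multiplying $g$ by a constant only rescales $m$, $S$, the states and the renormalization length. After also dilating the coordinates, we may assume that $h$ is as close as we wish to the Euclidean metric in $C^3$ on a large box. We may also assume that $p=(\frac14,0)$ and that $S$ is defined near
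$$\mathcal C=\{(t,x):t\ge0,\ |x|+2t\le1\}.$$
The cone $\mathcal C$ has spacelike lateral boundary.

Modify $h$ and $V$ away from $\mathcal C$ to obtain a nearly flat spacetime $\mathbb R\times(\mathbb R/2\pi\mathbb Z)^3$, with $h$ Euclidean and $V=1$ for $t\le-1$.

For a unit vector $n$, let $\varphi_n$ solve the eikonal equation on the universal cover, with $\varphi_n=t-n\cdot x$ for $t\le-1$. By near-flatness, $\varphi_n$ is smooth for $t\le1$, jointly in $n$, and $d\varphi_n$ is close to its flat value.

Let $\mathcal S$ be the Fréchet space of smooth conserved symmetric tensors on $\mathcal C$, required to be trace-free if $(m,\xi)=(0,\frac16)$.

### 4.1 The linear problem

**Lemma 6.** The map $w\mapsto T[w]|_{\mathcal C}$ from smooth real symmetric bisolutions to $\mathcal S$ is surjective.

*Proof. Step 1: reduction.* For a smooth real bisolution $w$, not necessarily symmetric, let $J,J_a,J_{ab}$ be the diagonal values of $w,\nabla_aw,\nabla_a\nabla_bw$. The derivatives act on the first argument. The field equations imply
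$$J^a{}_a=VJ,\qquad\Box J=2\nabla^aJ_a,\qquad\Box J_b=2\nabla^aJ_{ab}-R_b{}^cJ_c-J\nabla_bV.\tag{12}$$
It suffices to check these for a product $u\otimes v$ of solutions. If $w$ is symmetric, then $J_a=\frac12\nabla_aJ$, and on $\mathcal C$
$$T[w]_{ab}=-J_{ab}+(\tfrac12-\xi)\nabla_a\nabla_bJ+(\xi-\tfrac14)g_{ab}\Box J+\xi R_{ab}J.\tag{13}$$
Conversely, if $J_a=\frac12\nabla_aJ$, then Leibniz's rule shows that symmetrizing $w$ does not change $J,J_a,J_{ab}$.

Given $S\in\mathcal S$, extend it smoothly and solve
$$(3\xi-\tfrac12)\Box J^*-m^2J^*=S^a{}_a .$$
This is a wave equation if $\xi\neq\frac16$, and is algebraic otherwise. Take $J^*=0$ if $(m,\xi)=(0,\frac16)$. Put $J_a^*=\frac12\nabla_aJ^*$, and define $J^*_{ab}$ by (13) with left side $S$. Taking the trace and the divergence shows that the starred fields satisfy (12) on $\mathcal C$.

Once the trace-free part $J^\circ_{ab}$ is given, (12) is a linear wave system for $(J,J_a)$. By uniqueness for that system, it suffices to find a bisolution with prescribed $J^\circ_{ab}$ on $\mathcal C$ and prescribed Cauchy data for $(J,J_a)$ at $t=0$.

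*Step 2: the Taylor series at $t=0$.* By Borel's lemma, we can freely prescribe the diagonal values at $t=t'=0$ of
$$\partial_x^\alpha\partial_t^i\partial_{t'}^{i'}w,\qquad i,i'\in\{0,1\}.$$
Call $|\alpha|+i+i'$ the degree of this free function.

Using the field equations and Leibniz's rule, the diagonal value of any derivative of order $d$ is a linear combination of free functions of degree $d$, plus spatial derivatives of those of lower degree. The part of degree $d$ is computed in the graded ring
$$\mathbb R[\pi_0,\pi_0',\eta]\big/\big(\pi_0^2-|\eta|_h^2,\ \pi_0'^2-|\eta|^2_h\big).$$
With $\pi=(\pi_0,\eta)$, the quantities $J$, $\dot J$, $J_a$, $\dot J_a$ and $\partial_t^lJ^\circ_{ab}$ correspond to
$$1,\qquad\pi_0+\pi_0',\qquad\pi_a,\qquad(\pi_0+\pi_0')\pi_a,\qquad(\pi_0+\pi_0')^l\pi_a\pi_b .$$
Here $\pi_a\pi_b$ has nine independent components.

In each degree these elements are linearly independent. To see this, evaluate a relation on the null cone, first with $\pi_0'=-\pi_0$ and then with $\pi_0'=\pi_0$. So all these quantities can be prescribed, degree by degree.

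After subtracting the resulting bisolution, the following task remains. Given a smooth trace-free $Z_{ab}$, flat at $t=0$, find $w$ with $J^\circ_{ab}=Z_{ab}$ on $\mathcal C$ and with $J,J_a$ flat at $t=0$. We work on $[0,1]\times\mathbb R^3$ and take $Z$ of compact support. Cutting off the Cauchy data afterwards transfers $w$ to the torus without changing it on $\mathcal C\times\mathcal C$.

*Step 3: progressing waves.* Fix $\varphi=\varphi_n$. Let $\mathcal G$ be the retarded Green operator. Let $z$ be smooth, compactly supported, and flat at $t=0$. There are functions $a(X,\lambda)$ and $v_\lambda(X)$, jointly smooth in the spacetime point $X$ and $\lambda\in\mathbb R$, such that:

* $u_\lambda=(\varphi-\lambda)_+^2\,a(\cdot,\lambda)$ solves $Pu_\lambda=0$, and $a\ne0$ where $\varphi=\lambda$;
* $\mathcal G\big(\delta(\varphi-\lambda)Pz\big)=\mathbf 1_{\varphi>\lambda}v_\lambda$, where $Pv_\lambda=0$ everywhere and $v_\lambda=0$ for large $|\lambda|$.

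To construct them, put $H_j=(\varphi-\lambda)_+^j/j!$ and $H_{-1}=\delta(\varphi-\lambda)$, and use
$$P(a_jH_j)=(Pa_j)H_j-(2\nabla\varphi\cdot\nabla a_j+a_j\Box\varphi)H_{j-1}.$$
Solve the resulting transport equations from $t=0$, with $a_2=1$ initially in the first case and zero initial values in the second. Sum the series by Borel's lemma. The error is smooth and supported in $\{\varphi\ge\lambda\}$. This is a future set, so the correction obtained by solving forward from zero data is also smooth and supported there.

This gives $u_\lambda$, and a smooth $v_\lambda$ that solves the equation on $\{\varphi>\lambda\}$. Replace $v_\lambda$ by the exact solution with the same Cauchy data at $t=1$. This does not change it on that future set. Finally, cut off in $\lambda$.

Put $\mathcal U(X,\lambda)=(\varphi(X)-\lambda)^2a(X,\lambda)$. Then
$$w(X,Y)=\int u_\lambda(X)v_\lambda(Y)\,d\lambda=\int_{-\infty}^{\varphi(X)}\mathcal U(X,\lambda)v_\lambda(Y)\,d\lambda$$
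is a smooth bisolution. Two differentiations in $X$ produce no boundary terms. So, with $f_X(Y)=(\nabla_a\nabla_b\,\mathcal U)(X,\varphi(Y))$,
$$J_{ab}(X)=\mathcal G(f_XPz)(X)=2a\,\nabla_a\varphi\nabla_b\varphi\;z(X)-\mathcal G([P,f_X]z)(X).\tag{14}$$
Here $a$ is evaluated at $\lambda=\varphi(X)$. The analogous formulas show that $J$ and $J_a$ are flat at $t=0$.

Let $\mathcal Vz$ be the trace-free part of $\mathcal G([P,f_X]z)(X)$, multiplied by a fixed cutoff equal to $1$ on $\mathcal C$. Let $|z|_k(t)$ be the sum of the $L^2(dx)$ norms at time $t$ of all spacetime derivatives of order at most $k$. The commutator has order one, so the energy estimate gives
$$|\mathcal Vz|_k(t)\le C_k\int_0^t|z|_k(s)\,ds\qquad(k\ge1)\tag{15}$$
for $z$ supported in a fixed compact set. To handle the dependence of $f_X$ on $X$, treat $X$ as an independent parameter and use Sobolev embedding in it.

*Step 4: a Volterra equation.* The squares of null covectors span the trace-free symmetric tensors. By near-flatness we can choose nine directions $n_j$ such that the tensors $d\varphi_{n_j}\otimes d\varphi_{n_j}$ form a basis of that space at every point.

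Add the nine corresponding bisolutions. By (14), it suffices to solve
$$\sum_{j=1}^9\big(2a^{(j)}\,d\varphi_{n_j}\otimes d\varphi_{n_j}\;z_j-\mathcal V_jz_j\big)=Z .$$
The first part is pointwise invertible. By (15), the Neumann series converges in every norm $\sup_t|\cdot|_k$. Its terms have a common compact support and are flat at $t=0$. ∎

### 4.2 Prescribing finitely many derivatives of a state

For $k\in\mathbb Z^3$, put $\langle k\rangle=(1+|k|^2)^{1/2}$. Let $e_k$ be the solution that equals $(16\pi^3\langle k\rangle)^{-1/2}e^{-i\langle k\rangle t+ik\cdot x}$ for $t\le-1$. Then
$$\omega=\sum_ke_k\otimes\bar e_k$$
is the vacuum in the past, and hence a Hadamard state.

Geometric optics to all orders, with energy estimates for the error, gives for $k\neq0$
$$e_k=|k|^{-1/2}e^{-i|k|\varphi_{k/|k|}}\,b_k\qquad(|t|\le1).\tag{16}$$
The $b_k$ are bounded in $C^\infty$, and $|b_k(p)|$ is bounded below for large $k$.

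Fix $r\in\mathbb N$. For a smooth solution $e$, let
$$\mathsf j(e)=(\partial_x^\alpha e(p),\partial_x^\alpha\dot e(p))_{|\alpha|\le r}\in\mathbb C^d .$$

**Lemma 7.** Every real symmetric $d\times d$ matrix equals $(\mathsf j\otimes\mathsf j)\hat w$ for a smooth real symmetric bisolution $\hat w$ with $\omega+\hat w\ge0$. For a bounded set of matrices, the $\hat w$ can be chosen bounded in $C^\infty$.

*Proof.* Consider the vectors $\mathsf j(e)$ for finite sums $e=\sum z_ke_k$ with $\sum|z_k|^2\le1$. They form a convex balanced set. If it were not all of $\mathbb C^d$, some nonzero linear form $l$ would be bounded on it. That would mean $\sum_k|l(\mathsf j(e_k))|^2<\infty$.

The principal symbol of $l\circ\mathsf j$ is a nonzero homogeneous polynomial $P_0(\eta)+\pi_0P_1(\eta)$. It does not vanish identically on either half of the null cone, because $|\eta|_h$ is not a rational function.

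The direction of $d\varphi_n(p)$ defines a map of the sphere that is close to its flat counterpart, and hence surjective. By (16), $|l(\mathsf j(e_k))|\ge c|k|^{-1/2}$ for all large $k$ in some open cone. The sum therefore diverges, a contradiction.

So for each $y\in\mathbb R^d$ there is such an $e=e'+ie''$, with $e',e''$ real, satisfying $\mathsf j(e')=y$ and $\mathsf j(e'')=0$. By Cauchy–Schwarz, $\omega-e\otimes\bar e\ge0$. For $\lambda>0$ put $f=\lambda^{1/2}e'+i\lambda^{-1/2}e''$. Then
$$0\le\omega-e\otimes\bar e+f\otimes\bar f=\omega+(\lambda-1)\,e'\otimes e'+(\lambda^{-1}-1)\,e''\otimes e''.$$
Taking $\lambda=1\pm\frac12$ realizes the matrices $\pm\frac12y\otimes y$. Their convex combinations give all symmetric matrices. A bounded set lies in a simplex, and convex combinations of realizations of its vertices form a bounded family. ∎

### 4.3 Restoring positivity

Let $N_k=\operatorname{Re}(e_k\otimes\bar e_k)$. The phases in (16) cancel on the diagonal. So the tensors $\langle k\rangle^{-2}T[N_k]$ are bounded in $C^\infty$, and hence relatively compact in $\mathcal S$.

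Under a continuous linear surjection of Fréchet spaces, every compact set is the image of a compact set. By Lemma 6 there are therefore smooth real symmetric bisolutions $w_k$, bounded in $C^\infty$, and $w_S$, such that on $\mathcal C$
$$T[w_k]=\langle k\rangle^{-2}T[N_k],\qquad T[w_S]=S-\langle T\rangle_\omega .$$

As $\mathbf n=(n_k)$ ranges over all sequences with $0\le n_k\le\langle k\rangle^{-6}$, the bisolutions
$$w^{\mathbf n}=w_S-\sum_kn_k\langle k\rangle^2w_k$$
form a bounded set $\mathcal W\subset C^\infty$. If $\mathbf n$ is also rapidly decreasing, then
$$\omega+\sum_kn_kN_k+w^{\mathbf n}\tag{17}$$
has Hadamard form and stress tensor $S$ on $\mathcal C$. We will choose $\mathbf n$ so that (17) agrees with a positive bisolution near $(p,p)$.

For each $w\in\mathcal W$, take $\hat w$ from Lemma 7 with $(\mathsf j\otimes\mathsf j)(w-\hat w)=0$. Let $\check w$ be the bisolution whose Cauchy data at $t=\frac14$ are those of $w-\hat w$ multiplied by $\chi(x/\varepsilon)\chi(y/\varepsilon)$, where $\chi$ is a cutoff equal to $1$ near $0$. It has three properties.

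* $\check w=w-\hat w$ on $\mathcal O\times\mathcal O$, where $\mathcal O\subset\mathcal C$ is a small causal diamond about $p$ depending only on $\varepsilon$.
* For fixed $\varepsilon$, the $\check w$ form a bounded set in $C^\infty$.
* By Taylor's theorem, their Cauchy data are $O(\varepsilon)$ in $C^r$, uniformly in $w\in\mathcal W$.

Put $e_{k,+}=e_k$ and $e_{k,-}=\bar e_k$, and expand
$$\check w=\sum W_{k\sigma,k'\sigma'}\;e_{k,\sigma}\otimes\overline{e_{k',\sigma'}} .$$
The matrix $W$ is Hermitian. By energy estimates and Fourier expansion at $t=-1$, for each $N$ there is an $r(N)$ such that
$$|W_{k\sigma,k'\sigma'}|\le C_N\langle k\rangle^{-N}\langle k'\rangle^{-N}\,\|\text{Cauchy data of }\check w\|_{C^{r(N)}} .$$

Fix $r=r(6)$, and define
$$n_k=2\sup_{w\in\mathcal W}\max_\sigma\sum_{k',\sigma'}|W_{k\sigma,k'\sigma'}| .$$
By the third property, we can fix $\varepsilon$ so small that $n_k\le\langle k\rangle^{-6}$ for all $k$. By the second, $\mathbf n$ is rapidly decreasing.

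For every $w\in\mathcal W$, the matrix of $\sum n_kN_k+\check w$ is $\operatorname{diag}(n_k/2)+W$. It is Hermitian and diagonally dominant with nonnegative diagonal, and hence positive.

In particular this applies to $w=w^{\mathbf n}\in\mathcal W$. For that $w$,
$$\omega'=(\omega+\hat w)+\Big(\sum_kn_kN_k+\check w\Big)$$
is a sum of two positive bisolutions. It differs from $\omega$ by a smooth real symmetric bisolution, so it is a Hadamard state. On $\mathcal O\times\mathcal O$ it equals (17). Therefore $\langle T\rangle_{\omega'}=S$ on $\mathcal O$. ∎
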